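# Flag modules and geometric reconstruction of quantum flag varieties in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohn attached to every simple group $G$ a union $X\subset G/B$ of products of projective lines. He conjectured that the quantum shape algebra of $G$ can be reconstructed from $X$, and that $X$ parametrizes its flag modules. He proved the first conjecture for $\mathrm{SL}(n)$. We prove that, for any partial flag variety of any $G$, reconstruction holds exactly when the defining fundamental weights are minuscule. In particular, the first conjecture fails for every $G$ not of type $A$. We prove the second conjecture on points for every $G$, and show that it fails for schemes in rank at least two. We also find, in every degree, the kernel of the map to the twisted homogeneous coordinate ring.

## 1. Introduction

### Setting

Let $G$ be a simply connected simple complex group, with Borel subgroup $B$, maximal torus $T$ and Weyl group $W$. Write $\alpha_i$ and $\varpi_i$ ($i\in I$) for the simple roots and fundamental weights, $P^+$ for the dominant weights, and $\rho=\sum\varpi_i$. Short roots have $(\beta,\beta)=2$. For $\lambda\in P^+$, let $W^\lambda$ be the set of $w$ sending every positive root orthogonal to $\lambda$ to a positive root. These are the minimal representatives of $W/\mathrm{Stab}(\lambda)$.

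Let $q\in\mathbb C^*$ not be a root of unity. Fix $\log q$ and put $q_\beta=q^{(\beta,\beta)/2}$. Let $K_\nu\in T$ be the element acting on the weight $\eta$ by $q^{(\nu,\eta)}$. Let $V(\lambda)$ be the simple $U_q(\mathfrak g)$-module with highest weight vector $e_\lambda$. We embed $V(\lambda+\mu)$ in $V(\lambda)\otimes V(\mu)$, as its *Cartan component*, by $e_{\lambda+\mu}\mapsto e_\lambda\otimes e_\mu$.

For a submonoid $\Lambda\subset P^+$, the dual maps make $M_\Lambda=\bigoplus_{\lambda\in\Lambda}V(\lambda)^*$ an algebra. If $\Lambda$ is generated by the $\varpi_j$ with $j\in J\subset I$, we write $M_J$. The *shape algebra* is $M=M_I$.

A *flag module* over $M_\Lambda$ is a cyclic $\Lambda$-graded right module with one-dimensional components. For $\Lambda=\mathbb N\lambda$ it is a point module. Taking annihilators identifies isomorphism classes of flag modules with families of lines $\mathfrak p_\lambda\subset V(\lambda)$ such that
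$$\mathfrak p_{\lambda+\mu}\subset\mathfrak p_\lambda\otimes V(\mu).$$
The shift by $\lambda$ is the family $\mathfrak p'$ with $\mathfrak p_{\lambda+\mu}=\mathfrak p_\lambda\otimes\mathfrak p'_\mu$.

Truncation in degree two gives a projective scheme $\Gamma_J$. It consists of the tuples $x^j,y^{ij}\in\mathbb P(V(\varpi_j))$, for $i,j\in J$, such that $x^i\otimes y^{ij}$ and $x^j\otimes y^{ji}$ lie in $V(\varpi_i+\varpi_j)$ and span the same line there.

A *cell* (Ohn's "monogressive orthocell") is a coset $C=\langle s_{\beta_1},\dots,s_{\beta_d}\rangle v\subset W$, where the $\beta_k$ are pairwise orthogonal positive roots and
$$\ell\Big(\prod_{k\in L}s_{\beta_k}\,v\Big)=\ell(v)+|L|\qquad\text{for all }L\subset\{1,\dots,d\}.$$
We call the $\beta_k$ its roots, $v$ its *bottom*, and $w=s_{\beta_1}\cdots s_{\beta_d}v$ its *top*. A cell is a combinatorial cube, and its faces are cells. Put
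$$m_k(\lambda)=\langle v\lambda,\beta_k^\vee\rangle\ge0\qquad(\lambda\in P^+).$$

Ohn [O2] constructs a $T$-stable subvariety $X_C\cong(\mathbb P^1)^d$ of $G/B$ with fixed point set $C$. Let $X=\bigcup_C X_C$, with the reduced structure; this is $E^{\rm DJ}$ in [O1]. Let $\sigma_\lambda$ be the automorphism of $X$ that acts on $X_C$ as $K_{-v\lambda}$, and put $\sigma_i=\sigma_{\varpi_i}$. Let $\mathcal L_i$ be the restriction to $X$ of the $i$-th classical Plücker bundle. Set
$$\mathcal T_J=(X,\sigma_j,\mathcal L_j)_{j\in J}.$$

A tuple $\mathcal T$ of this kind, on any scheme, is *braided* if the $\sigma_j$ commute and there are isomorphisms $\mathcal L_i\otimes\sigma_i^*\mathcal L_j\cong\mathcal L_j\otimes\sigma_j^*\mathcal L_i$ satisfying the braid relation. It then has a twisted coordinate ring $B(\mathcal T)=\bigoplus H^0(\mathcal L_\lambda)$, due to Chan (see [O1, §3]). Here $\mathcal L_{\lambda+\mu}=\mathcal L_\lambda\otimes\sigma_\lambda^*\mathcal L_\mu$, and $fg=f\otimes\sigma_\lambda^*g$ for $f$ of degree $\lambda$. Its *quadratic cover* $M(\mathcal T)$ is generated by $\bigoplus_j H^0(\mathcal L_j)$, subject to the degree two relations of $B(\mathcal T)$.

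### Previous results

Ohn conjectured that $\mathcal T_I$ is braided with $M(\mathcal T_I)\cong M$ [O1, Conjecture 9.1], and that $X$ parametrizes all flag modules of $M$ [O1, Conjecture 9.2]. His main theorem proves the first conjecture for $\mathrm{SL}(n)$. He left the second open even for $\mathrm{SL}(n)$.

Heckenberger and Kolb [HK] classified the characters of the quantum Schubert cell algebras $U^+[w]$. This is the counterpart, on a single Schubert cell, of Theorem B(1) below. Casbi, Masoomi and Yakimov [CMY] showed that the zero set of the standard Poisson structure on $G/B$ is the union of the Richardson varieties attached to cells. They also proved that these are powers of $\mathbb P^1$, and that the zero scheme is not reduced in general. Gashi and Yakimov [GY] proved that no other Richardson variety is a power of $\mathbb P^1$.

A description of the point schemes of quantum flag varieties is announced in [CMY] as future work. I know of no published version of it, and of no resolution of Ohn's conjectures.

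### New results

**Theorem A.** *For every $G$ and every nonempty $J\subset I$, the tuple $\mathcal T_J$ is braided. The following are equivalent.*

1. *$M(\mathcal T_J)\cong M_J$.*
2. *$M(\mathcal T)\cong M_J$ as multigraded algebras for some braided tuple $\mathcal T$ of globally generated line bundles on a reduced scheme of finite type.*
3. *$\varpi_j$ is minuscule for every $j\in J$.*

*In particular, Ohn's Conjecture 9.1 holds if and only if $G$ has type $A$.*

Ohn's theorem is the case $G=\mathrm{SL}(n)$, $J=I$. Theorem A gives new positive cases in types $B_n,C_n,D_n,E_6,E_7$, and its proof is independent of type.

**Theorem B.** *For every $G$ there are explicit morphisms $\varphi_\lambda:X\to\mathbb P(V(\lambda))$, $\lambda\in P^+$, such that $\varphi_{\lambda+\mu}(\xi)=\varphi_\lambda(\xi)\otimes\varphi_\mu(\sigma_\lambda\xi)$ and the following hold.*

1. *For any submonoid $\Lambda$, the flag modules of $M_\Lambda$ are exactly the families $(\varphi_\lambda(\xi))_{\lambda\in\Lambda}$ with $\xi\in X$. For $\Lambda=P^+$ this is a bijection with $X$, and the shifts are the $\sigma_\lambda$.*
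2. *For $\lambda\neq0$, the point modules of $M_{\mathbb N\lambda}$ are in bijection with $\varphi_\lambda(X)$. This set is a disjoint union of tori $(\mathbb C^*)^{\dim X_C}$, one for each cell $C$ with top in $W^\lambda$.*
3. *The closed points of $\Gamma_J$ are given by $x^j=\varphi_{\varpi_j}(\xi)$ and $y^{ij}=\varphi_{\varpi_j}(\sigma_i\xi)$, with $\xi\in X$.*
4. *If $G$ has rank at least two, $\Gamma_I$ is not reduced.*

So $X$, with Ohn's automorphisms, parametrizes all flag modules, as Conjecture 9.2 predicts. Read as an equality of schemes, that conjecture is false.

Put $\mathcal L^q_\lambda=\varphi_\lambda^*\mathcal O(1)$. The product formula in Theorem B gives a braided tuple $\mathcal T^q=(X,\sigma_i,\mathcal L^q_{\varpi_i})$ and a restriction homomorphism $r:M\to B(\mathcal T^q)$.

**Theorem C.** *The kernel of $r$ is spanned by an explicit subset of the dual canonical basis, and*
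$$\dim r(V(\lambda)^*)=\sum_{C:\ \mathrm{top}(C)\in W^\lambda}\ \prod_k\big(m_k(\lambda)-1\big).$$
*The map $r$ is surjective in every regular degree $\lambda$.*

In type $A$ we have $\mathcal T^q\cong\mathcal T_I$, so this answers [O1, Question E] for the standard quantum $\mathrm{SL}(n)$.

Three points are left open. I do not determine the full scheme structure of $\Gamma_J$. I do not exclude reconstruction from nonreduced schemes. For nonminuscule $\varpi_i$, the bundles $\mathcal L^q_{\varpi_i}$ and $\mathcal L_i$ agree on each $X_C$, but their gluings differ by powers of $q$ visible in (6) below, and I do not claim that they are isomorphic.

## 2. Decomposable tensors in a Cartan square

We use the conventions of [Ja] and [O1]:
$$\Delta E_\alpha=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\qquad \Delta F_\alpha=F_\alpha\otimes K_\alpha^{-1}+1\otimes F_\alpha .$$
Write $x_\eta$ for the weight components of a vector $x$, and $\operatorname{supp}x$ for the set of $\eta$ with $x_\eta\ne0$. Weights are ordered by dominance. When a simple root $\alpha$ is fixed, we write $E,F$ for $E_\alpha,F_\alpha$, and $x^{[h]}$ for the sum of the $x_\eta$ with $\langle\eta,\alpha^\vee\rangle=h$. The divided powers satisfy
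$$\Delta F^{(n)}=\sum_{a+c=n}q_\alpha^{ac}\,F^{(a)}\otimes F^{(c)}K_\alpha^{-a}.\tag{1}$$

For $x\in\ker E$ put $\tau x=\sum_hF^{(h)}x^{[h]}$. In every finite-dimensional module, $\tau$ is a bijection $\ker E\to\ker F$. By (1), $\tau(x\otimes y)=\tau x\otimes\tau y$ for $x,y\in\ker E$.

The quasi-$R$-matrix is $\Theta=\sum_{\kappa\ge0}\Theta_\kappa$, where $\Theta_\kappa\in U^-_{-\kappa}\otimes U^+_\kappa$, $\Theta_0=1$, and $\Theta_\alpha=-(q_\alpha-q_\alpha^{-1})F_\alpha\otimes E_\alpha$ for simple $\alpha$. Suppose that $x\otimes y\in V(\lambda)\otimes V(\mu)$ and $x'\otimes y'\in V(\mu)\otimes V(\lambda)$ represent the same nonzero vector of $V(\lambda+\mu)$. The braiding of [Ja, Chapter 7] gives
$$q^{-(\lambda,\mu)}\,x'\otimes y'=\Theta\sum_{\eta,\nu}q^{-(\eta,\nu)}\,y_\eta\otimes x_\nu.\tag{2}$$
Let $\nu$ be minimal in $\operatorname{supp}x$. The terms of (2) whose second factor has weight $\nu$ give $q^{-(\lambda,\mu)}x'\otimes y'_\nu=K_{-\nu}y\otimes x_\nu$. Hence
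$$y\in\mathbb C^*K_\nu x'.\tag{3}$$

Call a nonzero $x\in V(\lambda)$ *pure* if $x\otimes y\in V(2\lambda)$ for some $y\neq0$.

**Lemma 1.** *Let $x$ be pure, with $y$ as above, and let $\alpha$ be simple.*

*(a) The support of $x$ has a least element $\nu_-$ and a greatest element $\nu_+$, both in $W\lambda$. The vectors $y$, $K_{\nu_-}x$ and $K_{-\nu_+}x$ are proportional. The weight $\nu_++\nu_-$ is orthogonal to all differences of elements of $\operatorname{supp}x$.*

*(b) If $(\nu_-,\alpha)<0$ and $x_{\nu_-+\alpha}=0$, then $Fx=0$. If $(\nu_+,\alpha)>0$ and $x_{\nu_+-\alpha}=0$, then $Ex=0$.*

*(c) If $m=-\langle\nu_-,\alpha^\vee\rangle>0$ and $x_{\nu_-+\alpha}\ne0$, then $Ex^{[m]}=0$, and for some $z\in\mathbb C^*$,*
$$x=\sum_{n=0}^m q_\alpha^{\,mn-n(n+1)/2}\,z^nF^{(n)}x^{[m]}.$$

*Proof.* Use (2) with $x'=x$ and $y'=y$. By (3), $y$ is proportional to $K_\nu x$ for every minimal $\nu$. In particular $\operatorname{supp}y=\operatorname{supp}x$. If $\nu,\nu'$ are both minimal, then $K_{\nu-\nu'}$ acts on $x$ by a scalar, which forces $(\nu-\nu',\nu-\nu')=0$.

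For maximal $\nu$, the terms whose first factor has weight $\nu$ give $q^{-(\lambda,\lambda)}x_\nu\otimes y=y_\nu\otimes K_{-\nu}x$. So $y$ is proportional to $K_{-\nu}x$, and $\nu$ is again unique.

Substituting these expressions for $y$ into the same two identities gives $(\nu_\pm,\nu_\pm)=(\lambda,\lambda)$. Hence $\nu_\pm\in W\lambda$. Finally, $K_{\nu_++\nu_-}$ acts on $x$ by a scalar. This proves (a).

Now normalize $y=K_{\nu_-}x$ and take the terms of (2) whose second factor has weight $\nu_-+\alpha$. Only $\Theta_0$ and $\Theta_\alpha$ contribute, and we get
$$(q_\alpha-q_\alpha^{-1})\,Fx\otimes Ex_{\nu_-}=(K_\alpha^{-1}-q^{(\nu_-,\alpha)})x\otimes x_{\nu_-+\alpha}.\tag{4}$$
Similarly, normalize $y=K_{-\nu_+}x$ and take the terms whose first factor has weight $\nu_+-\alpha$:
$$(q_\alpha-q_\alpha^{-1})\,Fx_{\nu_+}\otimes Ey=x_{\nu_+-\alpha}\otimes(q^{(\nu_+,\alpha)}K_\alpha-1)y.\tag{5}$$
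We have $Ex_{\nu_-}\neq0$ if $(\nu_-,\alpha)<0$, and $Fx_{\nu_+}\ne0$ if $(\nu_+,\alpha)>0$. This proves (b).

In case (c), equation (4) gives $z(q_\alpha-q_\alpha^{-1})Fx=(K_\alpha^{-1}-q_\alpha^{-m})x$ for some $z\ne0$. So if $x^{[h]}\ne0$ and $h\neq m$, then $x^{[h+2]}\ne0$. Thus only the values $h=m-2n$ with $n\ge0$ occur, and
$$[n]_{q_\alpha}\,x^{[m-2n]}=z\,q_\alpha^{m-n}Fx^{[m-2n+2]}.$$
By (a), $\langle\nu_+,\alpha^\vee\rangle=m$. Since $Ey\neq0$, equation (5) shows that $(q_\alpha^mK_\alpha-1)y$ is a nonzero multiple of $Ey$. The same reasoning, now going downwards, shows that no $h<-m$ occurs. Hence $F^{(m+1)}x^{[m]}=0$, which implies $Ex^{[m]}=0$. The recursion gives the stated formula. ∎

## 3. Classification of pure vectors

We need one consequence of the lifting property of the Bruhat order. Suppose $s_\beta u$ covers $u$, with $s_\alpha u>u$ and $s_\alpha s_\beta u<s_\beta u$. Then $u\le s_\alpha s_\beta u$, and the lengths agree, so $s_\alpha=s_\beta$. Applying this along the edges of a cell gives:

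> $(*)$ Let the simple root $\alpha$ not be a root of $C$. If $s_\alpha v>v$, then $s_\alpha u>u$ for all $u\in C$. If $s_\alpha w<w$, then $s_\alpha u<u$ for all $u\in C$.

Order the simple roots. Given a cell $C$ with top $w\neq1$, let $\alpha$ be the first simple root with $s_\alpha w<w$. Define the *predecessor* $C'$ of $C$ as follows.

- **(A)** If $\alpha$ is not a root of $C$, put $C'=s_\alpha C$, with roots $s_\alpha\beta_k$.
- **(B)** If $\alpha$ is a root of $C$, say $\alpha=\beta_d$, put $C'=\langle s_{\beta_1},\dots,s_{\beta_{d-1}}\rangle v$.

In both cases $C'$ is a cell with top $s_\alpha w$, and $s_\alpha u>u$ for all $u\in C'$.

For integer vectors $0\le n\le m(\lambda)$, define $b^C_\lambda(n)\in V(\lambda)$ recursively. Start with $b^{\{1\}}_\lambda=e_\lambda$, and put
$$b^C_\lambda(n)=\tau\, b^{C'}_\lambda(n)\quad\text{in case (A)},\qquad b^C_\lambda(n,n_d)=F^{(n_d)}b^{C'}_\lambda(n)\quad\text{in case (B)}.$$
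Set
$$\varphi^C_\lambda(z)=\sum_n\ \prod_k\Big(q_{\beta_k}^{\,m_k(\lambda)n_k-n_k(n_k+1)/2}\,z_k^{n_k}\Big)\,b^C_\lambda(n),\qquad(\sigma_\lambda z)_k=q_{\beta_k}^{m_k(\lambda)}z_k.\tag{6}$$
The recursion is modelled on the classical parametrization of Marsh and Rietsch [MR].

Let $e_{u\lambda}$ denote the standard extremal vectors. They satisfy $e_{s_\alpha u\lambda}=\tau e_{u\lambda}$ when $s_\alpha u>u$ [Lu, §28.1].

**Proposition 2.** *The operator $E_\alpha$ kills every $b_\lambda^{C'}(n)$, so the recursion is well defined. The vector $b^C_\lambda(n)$ is nonzero of weight $v\lambda-\sum n_k\beta_k$. At the corner corresponding to $u\in C$, it equals $e_{u\lambda}$. Moreover,*
$$b^C_{\lambda+\mu}(n)=\sum_{a+c=n}\ \prod_kq_{\beta_k}^{-a_k(m_k(\mu)-c_k)}\ b^C_\lambda(a)\otimes b^C_\mu(c),\tag{7}$$
$$\varphi^C_{\lambda+\mu}(z)=\varphi^C_\lambda(z)\otimes\varphi^C_\mu(\sigma_\lambda z).\tag{8}$$

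*Proof.* Equation (7) implies (8), because $f(m,n)=mn-n(n+1)/2$ satisfies
$$f(m+m',a+c)-a(m'-c)=f(m,a)+f(m',c)+mc.$$

We use induction on $\ell(w)$. Let $C'$ have bottom $v'$ and top $w'$, and take $z$ with nonzero coordinates. By (8) for $C'$, the vector $x=\varphi^{C'}_\lambda(z)$ is pure, with $\nu_+=v'\lambda$ and $\nu_-=w'\lambda$.

If $\lambda$ is regular, then $(\nu_\pm,\alpha)>0$. Lemma 1(a) gives $x_{\nu_+-\alpha}=0$, and Lemma 1(b) gives $Ex=0$. For general $\lambda$, apply $E$ to (8) with $\mu=\rho$ to get the same conclusion. Thus $E$ kills each weight component of $x$, and so it kills each $b_\lambda^{C'}(n)$.

The statements on weights, nonvanishing and corners now follow from $\mathfrak{sl}_2$-theory. In case (A), equation (7) follows from the multiplicativity of $\tau$. In case (B) it follows from (1), since $K_\alpha$ acts on every $b^{C'}_\mu(c)$ by $q_\alpha^{m_d(\mu)}$. ∎

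**Proposition 3.** *Every pure $x\in V(\lambda)$ is proportional to $\varphi^C_\lambda(z)$ for a unique cell $C$ with top in $W^\lambda$ and a unique $z\in(\mathbb C^*)^d$.*

*Proof.* If $w\in W^\lambda$, then all $m_k(\lambda)$ are positive, since otherwise $s_{\beta_k}w<w$ would send $\lambda$ to $w\lambda$. So the convex hull of the support of $\varphi_\lambda^C(z)$ is a box with lowest vertex $w\lambda$ and edge directions $\beta_k$. This determines $C$. The weight components then determine $z$.

For existence, we use induction on the height of $\lambda-\nu_-$. If $\nu_-=\lambda$, take $C=\{1\}$. Otherwise let $\alpha$ be the first simple root with $(\nu_-,\alpha)<0$.

*Case (A): $x_{\nu_-+\alpha}=0$.* Then $Fx=Fy=0$. Write $x=\tau x^+$ and $y=\tau y^+$ with $x^+,y^+\in\ker E$. Since $\tau(x^+\otimes y^+)\in V(2\lambda)$, the vector $x^+$ is pure.

*Case (B): $x_{\nu_-+\alpha}\neq0$.* Put $x^+=x^{[m]}$, as in Lemma 1(c). It is pure because $(x\otimes y)^{[2m]}=x^{[m]}\otimes y^{[m]}$.

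In both cases $Ex^+=0$, and all weights of $x^+$ are strictly greater than $\nu_-$. By induction, $x^+$ is proportional to some $\varphi_\lambda^{C'}(z')$, where $C'$ has roots $\beta'_k$, bottom $v'$ and top $w'\in W^\lambda$. Since $Ex^+=0$, we have $(u\lambda,\alpha)\ge0$ for all $u\in C'$. In particular, $\alpha$ is not a root of $C'$.

We claim that $s_\alpha v'>v'$. Suppose not. Then $\delta=-v'^{-1}\alpha$ is a positive root and $(\lambda,\delta)=-(v'\lambda,\alpha)\le0$. So both of these pairings vanish. Now $(s_{\beta_k'}v'\lambda,\alpha)\ge0$ gives $(\beta'_k,\alpha)\le0$ for all $k$. Therefore
$$w'\delta=-\alpha+\sum_k\langle\alpha,\beta_k'^\vee\rangle\beta'_k<0,$$
which contradicts $w'\in W^\lambda$. The claim follows, and by $(*)$ we have $s_\alpha u>u$ for all $u\in C'$.

In case (A), put $C=s_\alpha C'$. In case (B), all weights of $x^+$ have the same pairing with $\alpha$, so $\alpha$ is orthogonal to every $\beta'_k$; put $C=C'\cup s_\alpha C'$. In both cases $C$ is a cell with top $w=s_\alpha w'$, and $w\lambda=\nu_-$.

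Since $(w'\lambda,\alpha)>0$ and $w'\in W^\lambda$, we have $w\in W^\lambda$. For such $w$ and any simple root $\gamma$, the conditions $s_\gamma w<w$ and $(w\lambda,\gamma)<0$ are equivalent. So $C'$ is the predecessor of $C$. The recursion, together with Lemma 1(c) in case (B), shows that $x$ is proportional to some $\varphi^C_\lambda(z)$. ∎

## 4. Gluing

Up to nonzero constants, (6) is a Segre–Veronese map. It therefore extends to a morphism $\varphi_\lambda^C:(\mathbb P^1)^d\to\mathbb P(V(\lambda))$, which is a closed embedding for regular $\lambda$. Equation (8) persists projectively. A face of $C$ is obtained by setting some $z_k$ equal to $0$ or $\infty$. This selects the terms with $n_k=0$ or $n_k=m_k(\lambda)$, respectively.

**Lemma 4.** *If $D$ is a face of $C$, the vectors $b^D_\lambda$ equal the corresponding vectors $b^C_\lambda$. Hence $\varphi^C_\lambda$ restricts to $\varphi^D_\lambda$.*

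*Proof.* Let $z$ lie in the open torus of the face, and let $\lambda$ be regular. By Proposition 3 and comparison of supports, $\varphi_\lambda^C(z)=\varphi^D_\lambda(z^\lambda)$ for a unique $z^\lambda$. By (8), $z^{\lambda+\mu}=z^\lambda$. So $z'=z^\lambda$ is independent of $\lambda$.

Comparing coefficients of extremal vectors gives $z_k^{m_k(\lambda)}=(z'_k)^{m_k(\lambda)}$ for each root $\beta_k$ of $D$. As $\lambda$ runs over the regular dominant weights, the integers $m_k(\lambda)$ generate $\mathbb Z$. So $z'_k=z_k$.

Equation (8) extends the equality of the two maps to all $\lambda$. The vectors then agree, because both families are normalized by the extremal vector at the bottom of $D$. ∎

Each $b^C_\lambda(n)$ has the form $F_{i_s}^{(a_s)}\cdots F_{i_1}^{(a_1)}e_\lambda$. The word depends only on $C$. The exponents are linear in $(\lambda,n)$ and independent of $q$. Taking $q$ transcendental shows that the identities of Proposition 2 and Lemma 4 hold in the integral form over $\mathbb Z[q^{\pm1}]$.

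**Lemma 5.** *The vector $b^C_\lambda(n)$ is the canonical basis element with crystal label $\tilde f_{i_s}^{a_s}\cdots\tilde f_{i_1}^{a_1}e_\lambda$.*

*Proof.* A canonical basis element is the unique bar-invariant integral element of the crystal lattice that lifts its label [K1]. If such an element $b$ is killed by $E_i$, then $F_i^{(a)}b=\tilde f_i^ab$. This vector is again bar-invariant, integral and in the crystal lattice. So it is zero or a canonical basis element. Every step of the recursion has this form. ∎

**Lemma 6.** *At $q=1$, the map $\varphi^C_\rho$ identifies $(\mathbb P^1)^d$ with $X_C$, and the $\varphi^C_\lambda$ become the Plücker maps. Let $U_u\subset G/B$ be the chart where the coefficient of $e_{u\rho}$ is nonzero. Regular functions on the sets $X_C\cap U_u$ that are compatible with restriction to faces glue to a regular function on $X\cap U_u$.*

*Proof.* At $q=1$, step (A) applies a representative of $s_\alpha$, and step (B) applies $\exp(z_dF_\alpha)$. So $\varphi^C_\lambda(z)=g(z)e_\lambda$, with $g(z)\in G$ independent of $\lambda$.

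Both $X_C$ and the image of $\varphi_\rho^C$ are irreducible, closed, $T$-stable and $d$-dimensional, with fixed point set $C$. Taking limits under a regular dominant one-parameter subgroup shows that both lie in
$$\overline{BwB/B}\cap\overline{B^-vB/B}.$$
This Richardson variety is irreducible of dimension $\ell(w)-\ell(v)=d$, so all three varieties coincide.

The variety $X_C$ meets $U_u$ only if $u\in C$. In that case the intersection is an affine space with coordinates $z_k^{\pm1}$. A cell through $u$ is determined by its set of roots, and the subsets of this set correspond to its faces through $u$.

Let $\Sigma_u$ be the union of the corresponding coordinate subspaces, in an affine space with one coordinate for each positive root. Compatible polynomials on coordinate subspaces glue. So Lemma 4 gives a $T$-equivariant morphism $\Sigma_u\to U_u$ with image $X\cap U_u$.

The coordinate axes map to curves with nonzero tangent vectors of distinct weights. Hence the map on cotangent spaces at $u$ is surjective. A one-parameter subgroup of $T$ grades both coordinate rings positively. By the graded Nakayama lemma, the morphism is a closed embedding. Thus $\Sigma_u\cong X\cap U_u$. ∎

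Return to the given $q$, and use the coordinates $z$ on $X_C$ provided by Lemma 6. On $X_C\cap U_u$, the coefficient of $e_{u\lambda}$ in $\varphi^C_\lambda$ does not vanish. So Lemmas 4 and 6 glue the $\varphi_\lambda^C$ to a $T$-equivariant morphism
$$\varphi_\lambda:X\to\mathbb P(V(\lambda)).$$
The element $K_{-v\lambda}$ multiplies $z_k$ by $q^{(v\lambda,\beta_k)}=q_{\beta_k}^{m_k(\lambda)}$. So the map $\sigma_\lambda$ in (6) is Ohn's automorphism, and (8) is the product formula of Theorem B.

## 5. Proof of Theorem B

**Parts (1) and (2).** By (8), every $\xi\in X$ gives a flag module, whose shift by $\lambda$ is given by $\sigma_\lambda\xi$.

Conversely, let $(\mathfrak p_\lambda)$ be a flag module. Each $\mathfrak p_\lambda$ is spanned by a pure vector. By Proposition 3, the closed set $Y_\lambda=\varphi_\lambda^{-1}(\mathfrak p_\lambda)$ is nonempty. By (8), $Y_{\lambda+\mu}\subset Y_\lambda\cap Y_\mu$. Since $X$ is noetherian, all the $Y_\lambda$ have a common point. For $\Lambda=P^+$ this point is unique, because $\varphi_\rho$ is injective by Proposition 3.

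By Lemma 1(a), $\varphi_\lambda(\xi)$ determines $\varphi_\lambda(\sigma_\lambda\xi)$, and hence every $\varphi_{n\lambda}(\xi)$. So (2) follows from (1) and Proposition 3.

For part (3) we use the quantum form of Kostant's Casimir argument (compare Braverman [Br]). Normalize the braidings to be the identity on Cartan components.

**Lemma 7.** *Let $\lambda=\lambda_1+\dots+\lambda_n$ with $\lambda_k\in P^+$. For each $\pi\in S_n$ let $Z_\pi\subset V(\lambda_{\pi(1)})\otimes\dots\otimes V(\lambda_{\pi(n)})$ be a subspace. Suppose that, for each pair of adjacent factors, $Z_\pi$ lies in their Cartan component and their braiding maps $Z_\pi$ onto the corresponding $Z_{\pi'}$. Then $Z_\pi\subset V(\lambda)$. Consequently, every $M_J$ is quadratic.*

*Proof.* On these subspaces each braiding agrees with the inverse braiding. So pure braids act trivially, and in particular the full twist does.

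Put $c(\nu)=(\nu,\nu+2\rho)$. By the Drinfeld–Reshetikhin formula for the square of the braiding, the normalized full twist acts on the $V(\nu)$-isotypic component by $q^{c(\lambda)-c(\nu)}$. For dominant $\nu<\lambda$ we have $c(\nu)<c(\lambda)$, so this scalar is not $1$. Hence $Z_\pi\subset V(\lambda)$.

Now consider the degree $\lambda$ part of the quadratic cover of $M_J$. Its dual consists of families of tensors indexed by the words of weight $\lambda$. These tensors lie in all adjacent Cartan components and are related by the braidings. A family is determined by any one member, which lies in $V(\lambda)$. So the surjection from the quadratic cover onto $M_J$ is bijective. ∎

**Part (3).** The stated tuples lie in $\Gamma_J$ by (8). Conversely, take a closed point of $\Gamma_J$. By (3), $y^{ij}=t_ix^j$ for some $t_i\in T$ independent of $j$. For a word $\mathbf i=i_1\dots i_n$ in $J$, consider the line
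$$\zeta_{\mathbf i}=x^{i_1}\otimes t_{i_1}x^{i_2}\otimes t_{i_1}t_{i_2}x^{i_3}\otimes\cdots.$$
The torus $T$ is commutative and commutes with module maps, so these lines satisfy the hypotheses of Lemma 7.

Let $\mathbf j$ list each element of $J$ once, and put $\lambda=\sum_{j\in J}\varpi_j$. Then $\zeta_{\mathbf j}\subset V(\lambda)$, and $\zeta_{\mathbf{jj}}=\zeta_{\mathbf j}\otimes t\zeta_{\mathbf j}\subset V(2\lambda)$ with $t=\prod_{j\in J}t_j$. Proposition 3 and Lemma 1(a) give $\zeta_{\mathbf{jj}}=\varphi_{2\lambda}(\xi)$ for some $\xi\in X$. Reorder the word so that it begins with $ij$, and compare the first two factors using (8). This gives (3).

**Part (4).** Let $\alpha=\alpha_i$ and $\beta=\alpha_j$ be adjacent simple roots. Over $S=\mathbb C[a,c]/(a^2,c^2)$, put
$$p_\lambda(a,c)=\Big(1+aq^{(\lambda,\alpha)}F_\alpha+cq^{(\lambda,\beta)}F_\beta+\frac{ac\,q^{(\lambda,\alpha+\beta)}}{1+q^{(\alpha,\beta)}}(F_\alpha F_\beta+F_\beta F_\alpha)\Big)e_\lambda .$$
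The coproduct gives
$$p_{\lambda+\mu}(a,c)=p_\lambda(a,c)\otimes p_\mu(q^{(\lambda,\alpha)}a,\,q^{(\lambda,\beta)}c).$$
For the mixed terms, note that $F_\alpha e_\lambda\otimes F_\beta e_\mu$ has coefficient $q^{-(\mu,\alpha)}(1+q^{(\alpha,\beta)})$ in $(F_\alpha F_\beta+F_\beta F_\alpha)(e_\lambda\otimes e_\mu)$. We thus obtain an $S$-point of $\Gamma_I$ with $x^k=p_{\varpi_k}(a,c)$.

Consider the open subset of $\Gamma_I$ where every $x^k$ has nonzero coefficient at $e_{\varpi_k}$. Let $f_k$ be the coefficient of $F_{\alpha_k}e_{\varpi_k}$ in $x^k$, divided by that of $e_{\varpi_k}$. At our $S$-point, $f_if_j$ is a nonzero multiple of $ac$.

By part (3), every closed point of this open subset comes from the open torus of a cell with bottom $1$. The roots of such a cell are pairwise orthogonal simple roots, and $f_k$ vanishes there unless $\alpha_k$ is one of them. So $f_if_j$ vanishes at every closed point. It is therefore a nonzero nilpotent. ∎

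## 6. Proof of Theorem C

Let $Z_\lambda\subset V(\lambda)$ be the span of $\varphi_\lambda(X)$. The kernel of $r$ in degree $\lambda$ is $Z_\lambda^\perp$, and $Z_\lambda$ is spanned by all the $b^C_\lambda(n)$. By Lemma 5, the kernel is spanned by the duals of the remaining canonical basis elements.

Call $n$ *interior* if $0<n_k<m_k(\lambda)$ for all $k$. For the dimension formula, we show that each of the spanning vectors occurs exactly once with $\mathrm{top}(C)\in W^\lambda$ and $n$ interior.

*Existence.* By Lemma 4 we may pass to a face and assume that $n$ is interior. Proposition 3, applied to $\varphi^C_\lambda(1,\dots,1)$, gives a cell with top in $W^\lambda$ that has the same box of weights and proportional vectors $b$. Proportional canonical basis elements are equal.

*Uniqueness.* Suppose that $b^C_\lambda(n)=b^D_\lambda(n')$, with both indices interior and both tops in $W^\lambda$. For each $N\ge1$, Kashiwara [K2] constructs a map of crystals $S_N:\mathcal B(\lambda)\to\mathcal B(N\lambda)$ that preserves highest elements and satisfies $S_N\tilde f_i=\tilde f_i^NS_N$. The exponents in Lemma 5 are linear in $(\lambda,n)$. Hence
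$$b^C_{N\lambda}(Nn)=b^D_{N\lambda}(Nn').$$
Expand both sides in $V(\lambda)\otimes V((N-1)\lambda)$ by (7). For large $N$, every $0\le a\le m(\lambda)$ satisfies $0\le Nn-a\le(N-1)m(\lambda)$. So the weights occurring in the first factor fill the whole box of $C$, and likewise that of $D$. The two boxes coincide, which gives $C=D$ and $n=n'$.

Finally, let $\lambda$ be regular. On $X_C$, the bundle $\mathcal L^q_\lambda$ is $\mathcal O(m_1(\lambda),\dots,m_d(\lambda))$. Its sections vanishing on all proper faces form a space of dimension $\prod_k(m_k(\lambda)-1)$. Restricting successively to the cells, in order of increasing dimension, gives
$$h^0(X,\mathcal L_\lambda^q)\le\sum_C\prod_k(m_k(\lambda)-1)=\dim r(V(\lambda)^*).$$
So $r$ is surjective in degree $\lambda$. ∎

**Example.** In type $B_2$ with $\lambda=\rho$, the nonzero contributions come from eight vertices, two edges with $m=2$, and two edges with $m=3$. So $r(V(\rho)^*)$ has dimension $14$, while $\dim V(\rho)=16$.

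## 7. Proof of Theorem A

For $x\ne0$, let $F^{\max}x$ be the last nonzero vector among $x,Fx,F^2x,\dots$. By (1), $F^{\max}(x\otimes y)$ is a decomposable tensor with first factor $F^{\max}x$. Hence $F^{\max}$ sends flag modules $(\mathfrak p_\lambda)$ to flag modules.

The dual argument gives the known fact that $M$ is a domain (compare [Jo, §9.1]). The kernel of $V(\lambda)^*\otimes V(\mu)^*\to V(\lambda+\mu)^*$ is a right submodule. If it contained a nonzero decomposable tensor, then repeated use of the operators $F_\alpha^{\max}$ would show that it contains $e_\lambda^*\otimes e_\mu^*$. It does not.

### The tuple is braided

On $X_C$, the map $\sigma_i$ is the action of $K_{-v\varpi_i}\in T$. The $T$-linearization of $\mathcal L_j$ therefore gives an isomorphism $\sigma_i^*\mathcal L_j\cong\mathcal L_j$ on $X_C$. At a vertex $u\in C$, it is multiplication by $q^{\pm(v\varpi_i,u\varpi_j)}$, with a sign depending only on conventions.

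Since $v^{-1}u$ is an involution, $(v\varpi_i,u\varpi_j)=(v\varpi_j,u\varpi_i)$. So the resulting isomorphism
$$\mathcal L_i\otimes\sigma_i^*\mathcal L_j\cong\mathcal L_j\otimes\sigma_j^*\mathcal L_i\quad\text{on }X_C$$
is the plain interchange of factors at every vertex.

An isomorphism of line bundles on $X_C$ is determined by one fibre. These isomorphisms are therefore compatible with faces, and they glue by Lemma 6. They satisfy the braid relation because it holds at the vertices.

### (3) implies (1) and (2)

Assume that every $\varpi_j$, $j\in J$, is minuscule. Then all $m_k(\varpi_j)\le1$. In the basis of extremal vectors, formula (6) for $\varphi_{\varpi_j}$ does not involve $q$. So $\mathcal L^q_{\varpi_j}=\mathcal L_j$.

The variety $X$ is reduced and projective. It is connected because every pair $\{u,us_{\alpha_k}\}$ is a cell. The braiding isomorphisms of $\mathcal T^q$ and $\mathcal T_J$ agree at the vertex $1$, so they agree everywhere. Thus $r$ restricts to a homomorphism $M_J\to B(\mathcal T_J)$. By Lemma 7, it suffices to show that this map is bijective in degree one and injective in degree two.

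*Degree one.* The map is injective because the extremal vectors span $V(\varpi_j)$. A section of $\mathcal L_j$ is determined by its values at the vertices, since all $m_k(\varpi_j)\le1$. For $k\ne j$, the bundle has degree zero on the edge $\{u,us_{\alpha_k}\}$, so the value at $u$ determines the value at $us_{\alpha_k}$. Hence
$$h^0(\mathcal L_j)\le|W\varpi_j|=\dim V(\varpi_j).$$

*Degree two.* Let $\lambda=\varpi_i$ and $\mu=\varpi_j$, with $i,j\in J$ possibly equal. We must show that $Z=Z_{\lambda+\mu}$ is all of $V(\lambda+\mu)$. The space $Z$ is $T$-stable and contains $e_{\lambda+\mu}$. So it suffices to prove $Fb\in Z$ for every simple root $\alpha$ and every $b=b^C_{\lambda+\mu}(n)$ with $n$ interior.

Interiority forces $m_k(\lambda)=m_k(\mu)=n_k=1$ for all $k$. Choose a point of the open torus of $X_C$, and let $(x^k,y^{lk})$ be the corresponding point of $\Gamma_{\{i,j\}}$. Put $x=x^i$, $y=y^{ij}$ and $\zeta=x\otimes y$. The supports of $x$ and $y$ are translates of one another. The vector $b$ is proportional to the component of $\zeta$ at the centre of its box.

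Suppose first that $Fx=0$ or $Fy=0$. Since $F^2=0$ on minuscule modules, $F^2\zeta=0$. So $F\zeta$ is either zero or $F^{\max}\zeta$. In both cases $F\zeta\in Z$, by Theorem B(1). Taking weight components gives $Fb\in Z$.

Otherwise, $\langle\cdot,\alpha^\vee\rangle$ has maximum $1$ on both supports. It then has the same minimum $1-s$ on both, where $s\in\{0,1,2\}$. It suffices to show that $F\zeta^{[2-s]}\in Z$. For a parameter $t\in\mathbb C$, define operators $A,A',D$ by the following table.

| $s$ | $Ax$ | $A'y$ | $D\zeta$ |
|---|---|---|---|
| $0$ | $x+tFx$ | $y+tq_\alpha Fy$ | $\zeta+tq_\alpha F\zeta+t^2q_\alpha F^{(2)}\zeta$ |
| $1$ | $\tau x$ | $\tau y$ | $\tau\zeta$ |
| $2$ | $x^{[-1]}+tFx^{[1]}$ | $y^{[-1]}+tq_\alpha^{-1}Fy^{[1]}$ | $\zeta^{[-2]}+tq_\alpha^{-1}F\zeta^{[0]}+t^2q_\alpha^{-1}F^{(2)}\zeta^{[2]}$ |

In a minuscule module, $E$ kills the components with $h\geq0$, and $F$ kills those with $h\le0$. With this, (1) gives
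$$Ax\otimes A'y=D(x\otimes y)$$
in each row. The same identity holds for every pair $(x^l,y^{lk})$, since these vectors have the same range of $h$.

The operator $D$ commutes with module maps. Hence $(Ax^k,A'y^{lk})$ is again a point of $\Gamma_{\{i,j\}}$ whenever its entries are nonzero, which holds for all but finitely many $t$. By Theorem B(3), $D\zeta\in Z$.

For $s=0$ or $2$, take the coefficient of $t$. For $s=1$, take the component with $h=-1$. In each case we get $F\zeta^{[2-s]}\in Z$. Thus $M(\mathcal T_J)\cong M_J$ as multigraded algebras, which proves (1) and (2).

### If (3) fails, then (1) and (2) fail

Let $\varpi=\varpi_j$ be nonminuscule, with $j\in J$. Choose a positive root $\gamma$ with $\langle\varpi,\gamma^\vee\rangle\ge2$, and $u\in W$ such that $\alpha=u\gamma$ is simple. Then $D=\{u,s_\alpha u\}$ is a cell with bottom $u$ and $m_1(\varpi)\ge2$. So $b^D_\varpi(1)$ is a canonical basis element of nonextremal weight.

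Let $f,g\in V(\varpi)^*$ be the dual canonical basis elements corresponding to $e_\varpi$ and $b_\varpi^D(1)$. Neither vanishes identically on $\varphi_\varpi(X)$.

*Claim: on each $\varphi_\varpi(X_C)$, one of $f$ and $g$ vanishes identically.*

If $v\varpi\ne\varpi$, then $f$ vanishes. Suppose $v\varpi=\varpi$. Since $s_{\beta_k}v$ covers $v$, there are reduced factorizations $v=v_1v_2$ and $s_{\beta_k}v=v_1s_{\alpha_l}v_2$, with $\beta_k=v_1\alpha_l$. The stabilizer of $\varpi$ is a standard parabolic subgroup, so it contains $v_1$. Hence
$$m_k(\varpi)=\langle\varpi,\alpha_l^\vee\rangle\le1.$$
All the $b_\varpi^C(n)$ are therefore extremal, and $g$ vanishes. This proves the claim, both for the given $q$ and at $q=1$.

At $q=1$, the forms $f$ and $g$ give nonzero sections of $\mathcal L_j$. Since $\sigma_j$ preserves each $X_C$, their product in $B(\mathcal T_J)$ is zero. This is a relation of degree two, so $M(\mathcal T_J)$ has zero divisors. As $M_J$ is a domain, (1) fails, even for ungraded isomorphisms.

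Finally, suppose that (2) holds for a tuple $\mathcal T$ on a reduced scheme $Y$. We obtain a homomorphism $\psi:M_J\to B(\mathcal T)$ that is injective in degree two. In each degree, its image generates the corresponding line bundle. So evaluation at any closed point of $Y$ defines a flag module of $M_J$.

By Theorem B(1), equation (8) and the claim, the element $fg\in V(2\varpi)^*$ vanishes on the line $\mathfrak p_{2\varpi}$ of every flag module. Thus $\psi(fg)$ vanishes at every closed point of $Y$. Since $Y$ is reduced, $\psi(fg)=0$. This contradicts $fg\neq0$, so (2) fails.

Type $A$ is the only type in which every fundamental weight is minuscule. This gives the last assertion of Theorem A. ∎
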